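\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{prob}{Problem}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\MR{\mathrm{MR}}
\def\MRS{\mathrm{MRS}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{The existence of magic rectangles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magic $n$-dimensional rectangle is an array of size $m_1\times\cdots\times m_n$ that contains each of the integers $1,2,\ldots,m_1\cdots m_n$ once, and in which any two parallel lines have the same sum. In 1999 Hagedorn showed that the sides of such an array must have the same parity, and solved the existence problem for even sides. For odd sides, the problem has been solved for $n\leqslant 3$. In this paper we solve it for every $n$, by adapting a block method used for integer Heffter arrays: a magic rectangle exists for all odd $m_1,\ldots,m_n\geqslant 3$, and it can be chosen to be centre-complementary. We also determine the parameters of all $n$-dimensional magic rectangle sets, over the integers and over abelian groups of odd order.
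\end{abstract}

\keywords{Magic rectangle; magic rectangle set; Heffter array; zero-sum block}
\subjclass{05B15, 05B30}

\maketitle

\section{Introduction}

In 1999 Thomas Hagedorn extended the classical notion of a magic rectangle to higher dimensions \cite{H1}. Let $n\geqslant 2$, let $m_1,\ldots,m_n\geqslant 2$ and put $N=m_1\cdots m_n$. A \emph{line} of an $m_1\times\cdots\times m_n$ array is a set of cells obtained by fixing all the coordinates but one. A \emph{magic rectangle} $\MR(m_1,\ldots,m_n)$ is an array of this size that contains each of $1,2,\ldots,N$ once, and in which the sum along a line depends only on the direction of that line. It is \emph{centre-complementary} if any two cells that are symmetric about the centre have entries with sum $N+1$.

The sides of a magic rectangle have the same parity, and at most one of them equals $2$. The existence problem asks whether there is any further obstruction. For $n=2$ there is none: this goes back to Harmuth \cite{Ha1,Ha2}, and modern proofs can be found in \cite{BK,BR,H2}. Hagedorn dealt with even sides in all dimensions.

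\begin{thm}\cite{H1}\label{even}
Let $n\geqslant 2$ and let $m_1,\ldots,m_n$ be positive even integers, at most one of which equals $2$. Then there exists an $\MR(m_1,\ldots,m_n)$.
\end{thm}

For odd sides, he constructed an $\MR(m_1,m_2,m_3)$ when two of the sides have a common factor, and left the general problem open. The three-dimensional case was completed in 2018 by Zhou, Li, Zhang and Su, who also treated centre-complementary rectangles in dimension two \cite{Z2}.

\begin{thm}\cite{Z3}\label{three}
There exists an $\MR(m_1,m_2,m_3)$ for all odd integers $m_1,m_2,m_3\geqslant 3$.
\end{thm}

The main difficulty lies in pairwise coprime sides, which product constructions do not reach. We know of no earlier construction for such sides when $n\geqslant 4$, the smallest size being $3\times5\times7\times11$.

The purpose of this paper is to settle the odd case in every dimension. It is convenient to subtract $(N+1)/2$ from all the entries. For an odd integer $m=2k+1\geqslant 1$, write $I_m=\{-k,\ldots,k\}$.

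\begin{defi}\label{Warr}
Let $m_1,\ldots,m_n\geqslant 3$ be odd, where $n\geqslant 1$, and let $W$ be a subset of an abelian group. A \emph{$W$-array} of size $m_1\times\cdots\times m_n$ is a bijection $A\colon I_{m_1}\times\cdots\times I_{m_n}\to W$ such that
\begin{itemize}
\item[{\rm (a)}] $A$ is \emph{zero-sum}: the sum along every line is $0$;
\item[{\rm (b)}] $A$ is \emph{skew}: $A(-x)=-A(x)$ for every cell $x$.
\end{itemize}
\end{defi}

Thus, an $I_N$-array is the same thing as a centre-complementary magic rectangle with odd sides. Our first result adds a dimension to a $W$-array, with no divisibility condition on the new side.

\begin{mainthm}\label{mainA}
Let $q,m\geqslant 3$ be odd integers such that $m=q$ or $m\geqslant q+4$, and $(q,m)\neq(5,9)$. If there exists a $W$-array of size $q\times m_2\times\cdots\times m_n$, then there exists a $(W\times I_m)$-array of size $q\times m_2\times\cdots\times m_n\times m$.
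\end{mainthm}

The plan of the proof comes from the construction of integer Heffter array sets by Morini and Pellegrini \cite{MP}, which in turn builds on \cite{ABD,PT}. The entries of a Heffter array are prescribed only up to sign. In \cite{MP}, the odd side is handled by a core made of small pieces whose nonzero sums cancel. The unused entries are then split into short progressions and absorbed by zero-sum blocks, which work wherever these progressions lie. In a magic rectangle the signs are not free. However, in a skew array one can negate two opposite layers without changing the set of entries, and this freedom suffices to build a core and to complete it with zero-sum blocks. A further ingredient, a weighting of the cells by sixth roots of unity, allows a single two-dimensional pattern to serve in all dimensions.

From Theorem \ref{mainA} we derive our main result. Its proof is constructive and uses none of the existence theorems quoted above.

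\begin{mainthm}\label{mainB}
Let $n\geqslant 2$. There exists a centre-complementary $\MR(m_1,\ldots,m_n)$ for all odd integers $m_1,\ldots,m_n\geqslant 3$.
\end{mainthm}

The method also applies to sets of arrays. A \emph{magic rectangle set} $\MRS(m_1,\ldots,m_n;c)$ consists of $c$ arrays of size $m_1\times\cdots\times m_n$ that together contain each of $1,2,\ldots,cN$ once, where the sum along a line depends only on its direction (and not on the array). Replacing these integers with the elements of an abelian group $\Gamma$ of order $cN$, one obtains an $\MRS_\Gamma(m_1,\ldots,m_n;c)$. For $n=2$, the existence problem over the integers was solved by Froncek \cite{F13,F17}; for groups, see Cichacz and Hinc \cite{CH} and Yu, Feng and Liu \cite{YFL}.

\begin{mainthm}\label{mainC}
Let $n\geqslant 2$, $m_1,\ldots,m_n\geqslant 2$ and $c\geqslant 1$. There exists an $\MRS(m_1,\ldots,m_n;c)$ if and only if one of the following holds:
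\begin{itemize}
\item[$(1)$] $m_1,\ldots,m_n$ are even and at most one of them equals $2$;
\item[$(2)$] $m_1,\ldots,m_n$ and $c$ are odd.
\end{itemize}
In case $(2)$, for every abelian group $\Gamma$ of order $cm_1\cdots m_n$ there also exists an $\MRS_\Gamma(m_1,\ldots,m_n;c)$ whose line sums are all $0$.
\end{mainthm}

The case $c=1$ is the complete solution of Hagedorn's existence problem. Groups of even order are not treated here.

\begin{prob}
For $n\geqslant 3$, determine the abelian groups $\Gamma$ of even order that admit an $\MRS_\Gamma(m_1,\ldots,m_n;c)$.
\end{prob}

\section{Notation}

We write $[a,b]$ for the set of integers $x$ with $a\leqslant x\leqslant b$. When we compute modulo an odd integer $q$, we identify $\Z_q$ with $I_q$; this identification commutes with negation. A set $D\subset\Z$ is \emph{symmetric} if $D=-D$. For $a\in\Z$, put
$$h(a)=\begin{cases}(1,a,0) & \text{if $a$ is even},\\ (1,a,1) & \text{if $a$ is odd}.\end{cases}$$
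Note that $h(a)+h(-a)$ depends only on the parity of $a$.

Let $\omega=e^{2\pi i/3}$ and let $U=\{\pm1,\pm\omega,\pm\omega^2\}$. For every odd $q\geqslant 3$ we define $\theta_q\colon I_q\to U$ by the rule $\theta_q(-y)=\overline{\theta_q(y)}$ and by the following table:
$$\begin{array}{c|l}
q & \theta_q(0),\ \theta_q(1),\ \ldots,\ \theta_q\big(\tfrac{q-1}{2}\big)\\[2pt]\hline
3 & 1,\ \omega\\
5 & -1,\ 1,\ \omega\\
7+4j & 1,\ \omega,\ \omega,\ -\omega,\ \text{followed by $j\geqslant 0$ copies of the pair } 1,-1\\
9+4j & 1,\ \omega,\ 1,\ \omega,\ \omega^2,\ \text{followed by $j\geqslant0$ copies of the pair } 1,-1.
\end{array}$$
Since $1+\omega+\omega^2=0$, we always have $\sum_{y\in I_q}\theta_q(y)=0$. Given a box $P=I_{m_1}\times\cdots\times I_{m_n}$ with all $m_i\geqslant 3$, set
$$\theta_P(x_1,\ldots,x_n)=\theta_{m_1}(x_1)\cdots\theta_{m_n}(x_n).$$
Then $\theta_P\colon P\to U$ is zero-sum and $\theta_P(-x)=\overline{\theta_P(x)}$. If $n=0$, then $P$ has one cell and no lines, and $\theta_P=1$.

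Finally, let $m=2k+1$. For $u\in\C$ and $a\in I_m$, define
$$\kappa_m(u,a)=a\operatorname{Re}(u)+\frac{\sigma(a)}{\sqrt3}\operatorname{Im}(u),\quad\text{where}\quad
\sigma(a)=\begin{cases}k & \text{if } a\equiv k\pmod 2,\\ -k-1 & \text{otherwise}.\end{cases}$$
The functions $\kappa_m(1,\cdot)$, $\kappa_m(\omega,\cdot)$ and $\kappa_m(\omega^2,\cdot)$ are, after centring, the rows of the usual Kotzig array with three rows (see \cite{W}).

\begin{lem}\label{kappa}
The function $\kappa_m$ is real-linear in $u$ and has the following properties:
\begin{itemize}
\item[$(1)$] $\kappa_m(\overline u,-a)=-\kappa_m(u,a)$;
\item[$(2)$] for every $u\in U$, the map $a\mapsto\kappa_m(u,a)$ is a permutation of $I_m$;
\item[$(3)$] if $\sum_j u_jh(a_j)=0$ in $\C^3$, then $\sum_j\kappa_m(u_j,a_j)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Linearity is clear, and $(1)$ holds because $\sigma(-a)=\sigma(a)$. By these two facts, it is enough to prove $(2)$ for $u=1$ and $u=\omega$. We have $\kappa_m(1,a)=a$ and $\kappa_m(\omega,a)=(\sigma(a)-a)/2$. The latter runs over $[0,k]$ when $a\equiv k\pmod 2$, and over $[-k,-1]$ otherwise.

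Both $a$ and $\sigma(a)$ are fixed linear combinations of the coordinates of $h(a)$. So the hypothesis of $(3)$ gives $\sum_j u_ja_j=\sum_j u_j\sigma(a_j)=0$, and we conclude by taking real and imaginary parts.
\end{proof}

\section{Proof of Theorem \ref{mainA}}

In this section we reduce Theorem \ref{mainA} to the existence of certain two-dimensional arrays, and then we construct them.

Let $q\geqslant3$ be odd and let $D$ be a finite symmetric set of integers. We consider arrays $T\colon I_q\times D\to I_q\times D$ in which each column $t\in D$ carries a sign $\eps(t)=\pm1$. If $T(x,t)=(y,a)$, we call $y$ the \emph{symbol} and $a$ the \emph{value} of the cell $(x,t)$. For a row or column $L$ and a symbol $y$, set
$$X_y(L)=\sum \eps(t)h(a),$$
where the sum runs over the cells $(x,t)$ of $L$ with symbol $y$, and $a$ is the value of the cell.

\begin{defi}\label{templ}
The array $T$, with the signs $\eps$, is a \emph{$(q,D)$-template} if
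\begin{itemize}
\item[{\rm (a)}] $T$ is a bijection, $T(-x,-t)=-T(x,t)$ and $\eps(-t)=\eps(t)$ for all $x,t$;
\item[{\rm (b)}] for every row or column $L$, the first coordinate of $X_y(L)$ does not depend on $y$;
\item[{\rm (c)}] for every row or column $L$, we have $\sum_{y\in I_q}\theta_q(y)X_y(L)=0$.
\end{itemize}
A template is \emph{normal} if $0\in D$ and all the cells of column $0$ have value $0$.
\end{defi}

If the whole vector $X_y(L)$ is independent of $y$, then $L$ satisfies (b) and (c). This is the case for a column that contains every symbol once, always with the same value.

\begin{prop}\label{lift}
Suppose that there exist a $(q,I_m)$-template and a $W$-array of size $q\times m_2\times\cdots\times m_n$. Then there exists a $(W\times I_m)$-array of size $q\times m_2\times\cdots\times m_n\times m$.
\end{prop}

\begin{proof}
Let $T$ be the template and let $A\colon I_q\times P\to W$ be the $W$-array, where $P=I_{m_2}\times\cdots\times I_{m_n}$. For $y\in I_q$, $a\in I_m$ and $z\in P$, put
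$$F(y,a;z)=\Big(A(y,z),\ \kappa_m\big(\theta_q(y)\theta_P(z),a\big)\Big).$$
By Lemma \ref{kappa}, $F$ is a bijection onto $W\times I_m$ and $F(-y,-a;-z)=-F(y,a;z)$. Define $B$ on $I_q\times P\times I_m$ by
\begin{equation}\label{B}
B(x,z,t)=\eps(t)\,F\big(T(x,t);z\big).
\end{equation}
By (a), $B$ is skew and $B(x,z,t)=F\big(T(\eps(t)x,\eps(t)t);\eps(t)z\big)$. The map $(x,z,t)\mapsto\eps(t)(x,z,t)$ is its own inverse, because $\eps(-t)=\eps(t)$. As $T$ and $F$ are bijections, $B$ is a bijection onto $W\times I_m$.

On a line where a coordinate of $z$ varies, $\eps(t)$ and $T(x,t)$ are constant. The sum of $B$ along this line is $0$, since $A$ and $\theta_P$ are zero-sum and $\kappa_m$ is linear in its first argument.

On any other line, $z$ is fixed and $(x,t)$ runs over a row or column $L$ of $T$. Let $\lambda$ be the common first coordinate of the vectors $X_y(L)$. The first components of $B$ add up to $\lambda\sum_yA(y,z)=0$. Writing $(y,a)=T(x,t)$, condition (c) gives
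$$\sum_{(x,t)\in L}\eps(t)\theta_q(y)\theta_P(z)\,h(a)=0.$$
Hence the second components also add up to $0$, by Lemma \ref{kappa}(3).
\end{proof}

We will build a template on a suitable core $D\subseteq I_m$, and then absorb the remaining values with the following blocks.

\begin{lem}\label{fill}
Let $T$ be a $(q,D)$-template.
\begin{itemize}
\item[$(1)$] If $\alpha,\beta\notin D$ are distinct positive integers of the same parity, then there exists a $(q,D\cup\{\pm\alpha,\pm\beta\})$-template.
\item[$(2)$] If $T$ is normal and $\alpha\notin D$ is a positive even integer, then there exists a normal $(q,D\cup\{\pm\alpha\})$-template.
\end{itemize}
\end{lem}

\begin{proof}
$(1)$ Add four columns by setting $T(x,t)=(x,t)$ for $t\in\{\pm\alpha,\pm\beta\}$, with $\eps(\pm\alpha)=1$ and $\eps(\pm\beta)=-1$. The vectors $X_y(L)$ of the rows do not change, since $h(\alpha)+h(-\alpha)=h(\beta)+h(-\beta)$.

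$(2)$ Write $T(x,0)=(y_x,0)$. Add two columns by setting $T(x,\pm\alpha)=(y_x,\pm\alpha)$. Give them the sign of column $0$, and then reverse the sign of column $0$. The vectors $X_y(L)$ of the rows do not change, since $h(\alpha)+h(-\alpha)-h(0)=h(0)$.

In both cases (a) is preserved, and each new or modified column contains every symbol once, always with the same value.
\end{proof}

For $q\geqslant 7$, the core is obtained from a square array filled along its diagonals. The next lemma tells us how to shift each diagonal.

\begin{lem}\label{parts}
Let $q\geqslant 7$ be odd. There exist two partitions $\mathcal C,\mathcal R$ of $I_q$ and a map $\gamma\colon I_q\to\Z_q$ with $\gamma(-y)=-\gamma(y)$, such that
\begin{itemize}
\item[$(1)$] the sum of $\theta_q$ over each part of $\mathcal C$ and each part of $\mathcal R$ is $0$;
\item[$(2)$] $\gamma(y)$ is constant on each part of $\mathcal C$, and $y+\gamma(y)$ is constant on each part of $\mathcal R$;
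\item[$(3)$] $\{-1,0,1\}$ is a part of $\mathcal C$, and every other part of $\mathcal C$ consists of integers of the same sign.
\end{itemize}
\end{lem}

\begin{proof}
It suffices to define $\gamma$ on the nonnegative elements. Put $\gamma(0)=\gamma(1)=0$. In the following table, $\pm S$ stands for the two parts $S$ and $-S$:
$$\begin{array}{c|c|c|c}
q \bmod 4 & \gamma & \text{parts of }\mathcal C & \text{parts of }\mathcal R\\\hline
3 & \gamma(2)=\gamma(3)=-2 & \{-1,0,1\},\ \pm\{2,3\} & \{-2,0,2\},\ \pm\{1,3\}\\
1 & \gamma(2)=\gamma(3)=\gamma(4)=-3 & \{-1,0,1\},\ \pm\{2,3,4\} & \{-3,0,3\},\ \pm\{-2,1,4\}
\end{array}$$
The remaining positive elements of $I_q$ form pairs $\{y,y+1\}$ with $\theta_q(\pm y)=1$ and $\theta_q(\pm(y+1))=-1$. For each such pair put $\gamma(y)=\gamma(y+1)=-y-2^{-1}$, where $2^{-1}$ is the inverse of $2$ in $\Z_q$. Add the parts $\pm\{y,y+1\}$ to $\mathcal C$ and the parts $\pm\{y,-y-1\}$ to $\mathcal R$. We have
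$$y+\gamma(y)=-2^{-1}=(-y-1)+\gamma(-y-1).$$
All the other requirements can be read off from the table and the definition of $\theta_q$.
\end{proof}

\begin{lem}\label{core}
Let $q\geqslant 7$ be odd and let $E$ be a symmetric set of $q$ integers. Then there exists a $(q,E)$-template. If $E\cap[1,3]=\varnothing$, then there also exists a $(q,E\cup I_7)$-template.
\end{lem}

\begin{proof}
Take $\mathcal C,\mathcal R,\gamma$ as in Lemma \ref{parts}, and choose a bijection $\eta\colon\Z_q\to E$ with $\eta(-j)=-\eta(j)$. Give every column the sign $+1$ and, computing in $\Z_q$, define
$$T(x,\eta(j))=\big(y,\ \eta(j-\gamma(y))\big),\quad\text{where } y=x-j.$$
Each symbol occurs once with each value, and (a) follows. Each row and each column contains every symbol once, which gives (b). In a column, the value attached to the symbol $y$ is constant as $y$ runs over a part of $\mathcal C$. In row $x$ this value is $\eta(x-y-\gamma(y))$, which is constant as $y$ runs over a part of $\mathcal R$. So (c) follows from Lemma \ref{parts}(1).

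Now suppose that $E\cap[1,3]=\varnothing$. We have $T(x,0)=(x,b_x)$, where $b_x=\eta(-\gamma(x))$. Note that $b_{-x}=-b_x$, that $b_x$ is constant on each part of $\mathcal C$, and that $b_x=0$ for $|x|\leqslant1$. Replace column $0$ with seven columns, indexed by $I_7$, all having the symbol $x$ in row $x$. Their signs and values are as follows:
$$\begin{array}{c|rrrrrrr}
t & -3 & -2 & -1 & 0 & 1 & 2 & 3\\
\eps(t) & - & + & + & - & + & + & -\\\hline
x\geqslant 2 & -1 & -3 & 1 & -2 & 2 & b_x & 3\\
|x|\leqslant 1 & -3 & -2 & -1 & 0 & 1 & 2 & 3\\
x\leqslant -2 & -3 & b_x & -2 & 2 & -1 & 3 & 1
\end{array}$$
In these columns the symbol $x$ receives the values $b_x,\pm1,\pm2,\pm3$, and (a) still holds. Since
$$h(1)+h(2)+h(-3)=h(-1)+h(-2)+h(3),$$
the sum of $\eps(t)h(a)$ over the seven cells of row $x$ is $h(b_x)$ when $|x|\geqslant 2$. When $|x|\leqslant 1$ it is $h(2)+h(-2)-h(0)=h(0)=h(b_x)$. Hence the vectors $X_y(L)$ of the rows are unchanged. Each new column contains every symbol once, and its values are constant on each part of $\mathcal C$ by Lemma \ref{parts}(3). So it satisfies (b) and (c).
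\end{proof}

\begin{prop}\label{large}
Let $q,m$ be odd integers with $q\geqslant 7$ and $m\geqslant q+4$. Then there exists a $(q,I_m)$-template.
\end{prop}

\begin{proof}
Write $m=2k+1=q+2b$, so that $2\leqslant b\leqslant k-3$. Any set of $\ell$ integers contains at least $(\ell-2)/2$ disjoint pairs of integers of the same parity.

If $b$ is even, choose $b/2$ such pairs in $[1,k]$. Let $E$ be obtained from $I_m$ by deleting their elements and the negatives of these. Then $|E|=q$, and Lemma \ref{core} gives a $(q,E)$-template. If $b$ is odd, choose $(b-3)/2$ such pairs in $[4,k]$ and define $E$ in the same way, deleting also $\pm1,\pm2,\pm3$. Again $|E|=q$, and Lemma \ref{core} gives a $(q,E\cup I_7)$-template. In both cases we finish by applying Lemma \ref{fill}(1) to each chosen pair.
\end{proof}

The cases $q=3$ and $q=5$ require different cores.

\begin{lem}\label{seeds}
There exists a normal $(q,D)$-template in each of the following cases:
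\begin{itemize}
\item[$(1)$] $q=3$ and $D=I_7$;
\item[$(2)$] $q=3$ and $D=I_{11}\setminus\{\pm2\}$;
\item[$(3)$] $q=5$ and $D=I_{15}\setminus\{\pm6\}$;
\item[$(4)$] $q=5$ and $D=I_{11}$.
\end{itemize}
\end{lem}

\begin{proof}
In the first three cases, we partition $D$ into sets $D_j$, for $j\in I_q$, with $D_{-j}=-D_j$, and we choose the signs as follows:
$$\begin{array}{c|c|c|c|c|c}
 & D_0 & D_1 & D_2 & \{t:\eps(t)=-1\} & H\\\hline
(1) & \{0\} & \{1,2,3\} & & \{\pm3\} & (1,0,0)\\
(2) & \{0,\pm5\} & \{1,3,4\} & & \{0,\pm4\} & (1,0,2)\\
(3) & \{0\} & \{1,-3,-4\} & \{2,5,7\} & \{\pm3,\pm7\} & (1,0,0)
\end{array}$$
In each case, $\sum_{t\in D_j}\eps(t)h(t)=H$ for all $j$. For $t\in D_j$ put $T(x,t)=(x+j,t)$, where $x+j$ is computed in $\Z_q$. Then (a) holds, and column $t$ contains every symbol once, with value $t$. For every row $L$ and every symbol $y$ we have $X_y(L)=H$. So $T$ is a normal template.

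In case $(4)$, take the array of Figure \ref{fig}, which satisfies (a) by inspection. By the definition of $\theta_5$, condition (c) holds for a row or column as soon as
\begin{equation}\label{five}
X_2=X_{-2}=X_1+X_{-1}-X_0.
\end{equation}
Column $t$ contains every symbol once. In it, the symbols $2$, $-2$ and one of $\pm1$ have value $t$, while the other two symbols share a value. Thus the columns satisfy (b) and \eqref{five}. For the rows we find
$$\begin{array}{c|c|c|c|c}
x & X_2=X_{-2} & X_1 & X_{-1} & X_0\\\hline
2 & (1,-2,0) & (1,-5,1) & (1,2,0) & (1,-1,1)\\
1 & (1,-3,1) & (1,-3,1) & (1,1,1) & (1,1,1)\\
0 & (1,0,0) & (1,-3,1) & (1,3,1) & (1,0,2)
\end{array}$$
so (b) and \eqref{five} hold for $x\geqslant 0$. Passing from row $x$ to row $-x$ exchanges $X_y$ with $X_{-y}$ and negates their second coordinates. This preserves both conditions.
\end{proof}

\begin{figure}[ht]
\centering
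{\scriptsize\setlength{\arraycolsep}{2.5pt}
$\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|}\hline
t & -5 & -4 & -3 & -2 & -1 & 0 & 1 & 2 & 3 & 4 & 5\\
\eps(t) & - & + & + & + & + & - & + & + & + & + & -\\\hline\hline
x=2 & 2,-5 & 2,-4 & 2,-3 & -2,-2 & 0,-1 & 1,0 & 1,1 & -1,2 & 1,-5 & 1,4 & 1,5\\\hline
x=1 & 1,2 & 1,-4 & -2,-3 & 2,-2 & 2,-1 & 2,0 & -1,1 & 1,3 & 0,-5 & 0,4 & 0,-2\\\hline
x=0 & -2,-5 & -2,-4 & 1,-3 & 0,-3 & -2,-1 & 0,0 & 2,1 & 0,3 & -1,3 & 2,4 & 2,5\\\hline
x=-1 & 0,2 & 0,-4 & 0,5 & -1,-3 & 1,-1 & -2,0 & -2,1 & -2,2 & 2,3 & -1,4 & -1,-2\\\hline
x=-2 & -1,-5 & -1,-4 & -1,5 & 1,-2 & -1,-1 & -1,0 & 0,1 & 2,2 & -2,3 & -2,4 & -2,5\\\hline
\end{array}$}
\caption{A normal $(5,I_{11})$-template. Each cell shows its symbol and then its value.}\label{fig}
\end{figure}

\begin{prop}\label{small}
There exists a $(3,I_m)$-template for every odd $m\geqslant7$, and a $(5,I_m)$-template for every odd $m\geqslant 11$.
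\end{prop}

\begin{proof}
The four sets $D$ of Lemma \ref{seeds} contain, respectively, $2$, $3$, $4$ and $3$ positive odd integers. So we can choose one of them such that $D\subseteq I_m$ and $I_m\setminus D$ contains an even number of positive odd integers. Indeed, for $q=3$ we use $(1)$ if $m=7,9$, and one of $(1)$, $(2)$ if $m\geqslant 11$. For $q=5$ we use $(4)$ if $m=11,13$, and one of $(3)$, $(4)$ if $m\geqslant15$. Now add the even elements of $I_m\setminus D$ by Lemma \ref{fill}(2), and then the odd ones by Lemma \ref{fill}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
If $m\geqslant q+4$, the result follows from Propositions \ref{lift}, \ref{large} and \ref{small}. If $m=q$, we adapt the classical construction of magic squares from two orthogonal Latin squares. Given a $W$-array $A\colon I_q\times P\to W$, put
$$B(x,z,t)=\Big(A(x+t,z),\ \kappa_q\big(\theta_P(z),x-t\big)\Big),$$
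where $x\pm t$ is computed in $\Z_q$. As $q$ is odd, $(x,t)\mapsto(x+t,x-t)$ permutes $\Z_q^2$. So, by Lemma \ref{kappa}, $B$ is a skew bijection onto $W\times I_q$. When $x$ or $t$ varies, the first component of $B$ runs over a line of $A$ and the second runs over $I_q$; hence both sums are $0$. When a coordinate of $z$ varies, the sum is $0$ because $A$ and $\theta_P$ are zero-sum.
\end{proof}

\section{Proof of Theorems \ref{mainB} and \ref{mainC}}

We first show how to pass from one array to a set of arrays, and how to multiply a side by an odd integer. In dimension two, this is a standard use of Kotzig arrays; compare \cite{F17}.

\begin{lem}\label{sets}
Let $P=I_{m_1}\times\cdots\times I_{m_n}$ with all $m_i\geqslant3$, let $A\colon P\to W$ be a zero-sum bijection, and let $c\geqslant 1$ be odd. Then there exist $c$ zero-sum arrays on $P$ whose entries are the elements of $W\times I_c$, each appearing once. If $A$ is skew, then there exists a $(W\times I_c)$-array of size $cm_1\times m_2\times\cdots\times m_n$.
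\end{lem}

\begin{proof}
For $j\in I_c$, define $A_j(x)=\big(A(x),\kappa_c(\theta_P(x),j)\big)$. These arrays are zero-sum, and by Lemma \ref{kappa}(2) they contain each element of $W\times I_c$ once. If $A$ is skew, then $A_{-j}(-x)=-A_j(x)$. In this case, the formula $B(jm_1+x_1,x_2,\ldots,x_n)=A_j(x_1,\ldots,x_n)$ defines the required array: it is skew, and each of its lines is a disjoint union of lines of the arrays $A_j$.
\end{proof}

Theorem \ref{mainA} does not cover $m=q+2$. We need this case only in dimension two, where it is known \cite{Z2}. We include a short direct proof.

\begin{lem}\label{twin}
For every odd $q\geqslant3$, there exists an $I_{q(q+2)}$-array of size $q\times(q+2)$.
\end{lem}

\begin{proof}
For $q=3$ and $q=5$, take
\begin{equation}\label{base}
\begin{array}{|r|r|r|r|r|}\hline
-2&-6&4&1&3\\\hline
5&7&0&-7&-5\\\hline
-3&-1&-4&6&2\\\hline
\end{array}\qquad
\begin{array}{|r|r|r|r|r|r|r|}\hline
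-12&-7&14&15&11&-8&-13\\\hline
-16&9&3&10&5&6&-17\\\hline
-2&-4&-1&0&1&4&2\\\hline
17&-6&-5&-10&-3&-9&16\\\hline
13&8&-11&-15&-14&7&12\\\hline
\end{array}\;.
\end{equation}
Let $q=2s+1$ with $s\geqslant3$. By induction, we have a solution $B$ on $I_{2s-3}\times I_{2s-1}$. We add the rows $\pm(s-1),\pm s$ and the columns $\pm s,\pm(s+1)$. The absolute values still to be used form the interval $[2s^2-4s+2,\,2s^2+4s+1]$. These are the integers
$$\langle d\rangle=2s^2+\frac{3+d}{2},\quad\text{where $d$ is odd and } |d|\leqslant 8s-1.$$
Note that $\langle d\rangle-\langle-d\rangle=d$ and $\langle d\rangle+\langle-d\rangle=4s^2+3$.

We claim that there are sequences $u_1,u_2$ of length $s-1$, sequences $w_1,w_2$ of length $s$, and positive integers $d_1,d_2$, such that
\begin{itemize}
\item[(i)] $d_1$, $d_2$ and the absolute values of the $4s-2$ terms are $1,3,\ldots,8s-1$, in some order;
\item[(ii)] for $i=1,2$, the sum of $u_i$ is $\langle-d_i\rangle$ and the sum of $w_i$ is $\langle d_i\rangle$.
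\end{itemize}
Choose $d_1,d_2$ and the initial terms as follows:
$$\begin{array}{c|c|c}
 & s\text{ even} & s\text{ odd}\\\hline
d_1,\ d_2 & 1,\ 5 & 4s-1,\ 4s+3\\
u_1 & 4s+1 & 4s+9,\ -7\\
u_2 & 4s+3,\ 4s+5,\ -9 & 4s+1,\ -1\\
w_1 & 4s+9,\ -7 & 8s-1,\ 5,\ -3\\
w_2 & 4s+7,\ -3 & 4s+5,\ 4s+7,\ -9
\end{array}$$
Complete the sequences with the pairs $(4s+e,-e)$, each used once, where $e$ runs over the odd integers in $[11,4s-1]$ if $s$ is even, and in $[11,4s-3]$ if $s$ is odd. In the first case there are $2s-5$ pairs: $u_2$ receives $(s-4)/2$ of them and each other sequence receives $(s-2)/2$. In the second case there are $2s-6$ pairs, and each sequence receives $(s-3)/2$. This gives (i). Every pair has sum $4s$, so the sums of $u_1,u_2,w_1,w_2$ differ from $2s^2$ by $1,-1,2,4$ in the first case, and by $2-2s,-2s,2s+1,2s+3$ in the second. This gives (ii).

For $i=1,2$, put $x_i=s-2+i$ and $t_i=s-1+i$. For $t\in[1,s-1]$ and $x\in[1,s]$, define
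\begin{align*}
B(x_i,t)&=(-1)^i\langle u_i(t)\rangle, & B(x,t_i)&=(-1)^i\langle w_i(x)\rangle,\\
B(x_i,-t)&=-(-1)^i\langle -u_i(t)\rangle, & B(-x,t_i)&=-(-1)^i\langle -w_i(x)\rangle,\\
B(x_i,0)&=-(-1)^i\langle -d_i\rangle, & B(0,t_i)&=-(-1)^i\langle d_i\rangle.
\end{align*}
This fills one cell of each opposite pair of new cells; fill the other so that $B$ is skew. By (i), $B$ is a bijection onto $I_{q(q+2)}$.

As $B$ is skew, only the rows and columns of positive index need to be checked. The columns $t_i$ and $-t_i$ together contribute $(-1)^i(4s^2+3)$ to each row $x\in[1,s]$, and the contributions for $i=1,2$ cancel. In the same way, the four new rows contribute $0$ to each column $t\in[1,s-1]$. So the old rows and columns still have sum $0$. Finally, row $x_i$ and column $t_i$ have sum $0$ by (ii).
\end{proof}

We can now prove a vector-valued version of Theorem \ref{mainB}.

\begin{prop}\label{vector}
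Let $m_1,\ldots,m_n\geqslant3$ be odd. There exist odd squarefree integers $r_1,\ldots,r_\ell$ and an $(I_{r_1}\times\cdots\times I_{r_\ell})$-array of size $m_1\times\cdots\times m_n$.
\end{prop}

\begin{proof}
The order of the sides plays no role in Definition \ref{Warr}. Choose a prime divisor $p_i$ of each $m_i$, and let $q_1<\cdots<q_d$ be the distinct primes among $p_1,\ldots,p_n$.

If $d\geqslant 2$ and $q_2=q_1+2$, start with the $I_{q_1q_2}$-array of size $q_1\times q_2$ given by Lemma \ref{twin}. Otherwise, start with the identity map of $I_{q_1}$, which is a one-dimensional $I_{q_1}$-array. Every prime $q_j$ not yet used satisfies $q_j\geqslant q_1+4$ and $q_j\neq9$. So we can apply Theorem \ref{mainA} with $(q,m)=(q_1,q_j)$ for each of them in turn, obtaining an array of size $q_1\times\cdots\times q_d$.

Next, the case $m=q$ of Theorem \ref{mainA} allows us to repeat any side, which gives an array of size $p_1\times\cdots\times p_n$. Finally, we apply Lemma \ref{sets} in direction $i$ once for each prime factor of $m_i/p_i$, counted with multiplicity. Each of these steps replaces the set of entries $W$ with $W\times I_p$ for some odd prime $p$, so the final set has the required form.
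\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $A$ be the array of Proposition \ref{vector}. The homomorphism
\begin{equation}\label{radix}
\Z^\ell\to\Z,\qquad (a_1,\ldots,a_\ell)\mapsto\sum_{j=1}^{\ell}a_j\,r_{j+1}\cdots r_\ell
\end{equation}
maps $I_{r_1}\times\cdots\times I_{r_\ell}$ bijectively onto $I_{r_1\cdots r_\ell}=I_N$. Applying it to the entries of $A$, we get an $I_N$-array. After adding $(N+1)/2$ to every entry, the entries are $1,\ldots,N$, each line in direction $i$ has sum $m_i(N+1)/2$, and opposite entries have sum $N+1$.
\end{proof}

\begin{ex}
We follow the construction for the sides $3,5,7,11$. Let $A$ be the $3\times5$ array in \eqref{base}, with rows indexed by $1,0,-1$ from top to bottom and columns by $-2,\ldots,2$ from left to right. Apply \eqref{B} with the template of Lemma \ref{seeds}(1), and replace each entry $(w,a)$ with $7w+a$. The layers $t=0,1$ (first line) and $t=2,3$ (second line) of the resulting $I_{105}$-array are
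$$\begin{array}{|r|r|r|r|r|}\hline
-14&-44&30&5&23\\\hline
37&49&0&-49&-37\\\hline
-23&-5&-30&44&14\\\hline
\end{array}\qquad
\begin{array}{|r|r|r|r|r|}\hline
-20&-9&-26&40&15\\\hline
-13&-41&27&8&19\\\hline
33&50&-1&-48&-34\\\hline
\end{array}$$
$$\begin{array}{|r|r|r|r|r|}\hline
-24&-6&-29&43&16\\\hline
-12&-45&31&4&22\\\hline
36&51&-2&-47&-38\\\hline
\end{array}\qquad
\begin{array}{|r|r|r|r|r|}\hline
21&10&25&-39&-17\\\hline
11&42&-28&-7&-18\\\hline
-32&-52&3&46&35\\\hline
\end{array}$$
Layer $-t$ is obtained from layer $t$ by a half-turn and a change of sign. Now take the template of Lemma \ref{seeds}(2) and add the values $\pm2$ by Lemma \ref{fill}(2). With this $(3,I_{11})$-template, a second application of \eqref{B}, followed by $(w,a)\mapsto 11w+a+578$, gives a centre-complementary $\MR(3,5,7,11)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{mainC}]
In an $\MRS(m_1,\ldots,m_n;c)$ the average entry is $(cN+1)/2$, so every line in direction $i$ has sum $m_i(cN+1)/2$. If some $m_i$ is odd, this forces $cN$ to be odd. If $m_i=m_j=2$ with $i\neq j$, then the neighbours of an entry $a$ in directions $i$ and $j$ both equal $cN+1-a$, which is impossible. Hence $(1)$ or $(2)$ holds.

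Assume $(1)$. Take the magic rectangle given by Theorem \ref{even} and subtract $(N+1)/2$ from its entries, obtaining a zero-sum array $A$. For $j=-\frac{c-1}{2},-\frac{c-3}{2},\ldots,\frac{c-1}{2}$, put
$$A_j(x)=cA(x)+(-1)^{x_1+\cdots+x_n}j+\frac{cN+1}{2}.$$
A cell whose original entry was $a$ receives, in these $c$ arrays, the integers of $[c(a-1)+1,ca]$. Since all the sides are even, the middle term has sum $0$ along every line. So the arrays $A_j$ form an $\MRS(m_1,\ldots,m_n;c)$.

Assume $(2)$. Start with the array of Proposition \ref{vector}. For each prime factor of $c$, counted with multiplicity, apply the first part of Lemma \ref{sets} to all the arrays obtained so far. We get $c$ zero-sum arrays that together contain once each element of a set $W=I_{r_1}\times\cdots\times I_{r_\ell}$, where the $r_j$ are squarefree and have product $cN$. Applying \eqref{radix} and adding $(cN+1)/2$, we obtain an $\MRS(m_1,\ldots,m_n;c)$.

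Finally, let $\Gamma$ be an abelian group of order $cN$. It has a chain of subgroups $\{0\}=\Gamma_0\leqslant\Gamma_1\leqslant\cdots\leqslant\Gamma_\ell=\Gamma$ with $|\Gamma_j/\Gamma_{j-1}|=r_j$. Each quotient has squarefree order, so it is generated by the class of some $g_j\in\Gamma_j$. By induction on $j$, every element of $\Gamma_j$ has a unique expression $a_1g_1+\cdots+a_jg_j$ with $a_i\in I_{r_i}$. Thus the homomorphism $(a_1,\ldots,a_\ell)\mapsto\sum_ja_jg_j$ maps $W$ bijectively onto $\Gamma$. It turns our $c$ zero-sum arrays into an $\MRS_\Gamma(m_1,\ldots,m_n;c)$ whose line sums are all $0$.
\end{proof}

\end{document}
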